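\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Sharp Bounds on the Probability that $k$-wise Independent Bits are All $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,k,p)$ be the largest probability of the all-ones string among $k$-wise independent distributions on $n$ bits with marginals $p$. Peled, Yadin and Yehudayoff estimated $M$ for $k\le cnp(1-p)$, up to a factor that grows with $k$ and can be exponential in $k$. We give an explicit formula that is within a factor of $3$ of $M$ for all $n$, $k$ and $p$. The formula is asymptotically exact when $k=o(np(1-p))$. For fixed $p$ and $k$ proportional to $n$ we find the limit of the ratio between $M$ and the formula, except at one value of $\lim k/n$.

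The main observation is that the optimal dual polynomial has the form $R(s)R(s+1)$, so that its expectation is a tridiagonal quadratic form in the Krawtchouk coefficients of $R$. The limit comes from a Szeg\H{o}-type theorem for polynomials that are nonnegative on the integers.
\end{abstract}

\section{Introduction}

Random bits are $k$-wise independent if any $k$ of them are mutually independent. Suppose that $n$ such bits each equal $1$ with probability $p\in(0,1)$, and let $M(n,k,p)$ be the maximal probability that they all equal $1$. This quantity appears in several settings. It is the best Bonferroni-type bound for this event. For $p=\frac12$ it gives the least min-entropy of $k$-wise independent bits. When $1/p$ is an integer, $1/M$ is a linear programming bound on the size of orthogonal arrays of strength $k$.

We write $q=1-p$ and $N=npq$. Benjamini, Gurel-Gurevich and Peled \cite{BGP} showed that $M(n,k,p)=pM(n-1,k-1,p)$ for odd $k$ (see also \cite[Appendix]{PYY}), and clearly $M(n,n,p)=p^n$. So we assume throughout that
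\[
k=2m<n .
\]
For such $k$ they proved that
\begin{equation}\label{upper}
M(n,k,p)\le \tilde M(n,k,p):=\frac{p^n}{\P(\Bin(n,q)\le m)} .
\end{equation}
The main theorem of Peled, Yadin and Yehudayoff \cite{PYY} is a converse: if $k\le c_1(N-1)$ then
\begin{equation}\label{pyy}
M(n,k,p)\ge \frac{c_3}{k}\exp\Big(-c_2k\,e^{-\sqrt{\log a\,\log\log a}}\Big)\tilde M(n,k,p),\qquad a=\frac{N-1}{k}.
\end{equation}
Their first two open problems ask for the value of $M$ when $k$ is larger, and for the true ratio $M/\tilde M$.

Later work has concentrated on the exact structure of the optimum. Berend, Ernst, Kontorovich and Kumar \cite{BEKK} found closed formulas for $p$ near $0$ and near $1$, and Hermann \cite{H} proved a reflection symmetry of the optimal supports. Grishin and Zabokritskiy \cite{GZ} studied the optimal dual polynomials and their paired zeros in order to bound quantum codes. We know of no improvement of \eqref{pyy} for general parameters.

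\subsection{Results}

Let $r$ be the least nonnegative integer with $m-r\le (n-2r-1)p$. Thus $r\le m$, and $r=0$ if $k\le 2(n-1)p$, which always holds for $p\ge\frac12$. Otherwise $r=\lceil (m-(n-1)p)/(1-2p)\rceil$. Define
\[
M^*(n,k,p)=p^{2r}\tilde M(n-2r,k-2r,p)=\frac{p^n}{\P(\Bin(n-2r,q)\le m-r)} .
\]
Our main result has no restriction on the parameters.

\begin{theorem}\label{main}
For every $n$, every even $k<n$ and every $0<p<1$,
\[
\tfrac13\,M^*(n,k,p)\le M(n,k,p)\le M^*(n,k,p).
\]
In particular, $M\ge\frac13\tilde M$ whenever $k\le 2(n-1)p$.
\end{theorem}

What is new is the lower bound. The upper bound follows from \eqref{upper} by conditioning on $2r$ bits. Expressions of the same shape occur in the diametric theorem of Ahlswede and Khachatrian \cite{AK} and in the Hamming--Singleton bounds discussed in \cite{GZ}. We single out two cases.

\begin{corollary}\label{cor}
\begin{enumerate}
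\item The least min-entropy of $n$ unbiased $k$-wise independent bits exceeds $\log_2\sum_{j\le m}\binom nj$ by an amount between $0$ and $\log_23$.
\item If $k\le n\min(p,q)$ then $\frac16\le \binom nm (q/p)^m M(n,k,p)\le 1$.
\end{enumerate}
\end{corollary}

When $k$ is small compared with $N$, the factor $\frac13$ can be replaced by one tending to $1$.

\begin{theorem}\label{small}
If $k\le N$ then $M(n,k,p)\ge\big(1-\frac{k}{2N}\big)\tilde M(n,k,p)$.
\end{theorem}

When $k$ is proportional to $n$, a constant factor really is lost, and we can compute it. Put $\Lambda(0)=1$, and for $0<\alpha\le\frac12$ and $0\le\kappa\le1$ put
\begin{gather*}
\Lambda(\alpha)=\prod_{j=1}^\infty\Big(1-\frac{2}{\lfloor j/\alpha\rfloor(\lfloor j/\alpha\rfloor+1)}\Big),\\
\Psi(\kappa)=\exp\Big(\frac1\pi\int_0^\pi\log\Lambda\Big(\frac{\arg(1+\kappa e^{it})}{\pi}\Big)dt\Big).
\end{gather*}
The function $\Lambda$ is non-increasing, and $\Lambda(\frac12)=\frac12$.

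\begin{theorem}\label{limit}
Fix $p$. Suppose that $n-k\to\infty$ and $k/(2n)\to\tau<q$. Then
\[
\frac{M(n,k,p)}{M^*(n,k,p)}\longrightarrow\Psi(\kappa),\qquad \kappa=\min\Big\{1,\sqrt{\frac{\tau(1-\tau)}{pq}}\Big\}.
\]
\end{theorem}

If $\tau>q$, then $M$ and $M^*$ are both $(1+o(1))p^n$ by the law of large numbers. Since $\log\Lambda(\alpha)\sim-\pi^2\alpha^2/3$ as $\alpha\to0$, we have $\Psi(\kappa)=1-\kappa^2/6+o(\kappa^2)$. So the order $k/N$ in Theorem~\ref{small} cannot be improved. In the whole range $p\le\tau<q$ the limit is one universal constant. Integrating $\log\Lambda$ term by term gives its value,
\[
\Psi(1)=3^{-1/4}\prod_{v=3,5,7,\dots}\Big(\frac{(v+1)^2(v-2)}{(v-1)^2(v+2)}\Big)^{1/(4v)}\approx0.744 .
\]

We now sketch the proofs. As in \cite{PYY}, we start from linear programming duality and from Pr\'ekopa's theorem that the zeros of an optimal polynomial form adjacent pairs. In \cite{PYY} each pair is merged into a double zero, and the two polynomials are compared point by point. We instead write the polynomial as $R(s)R(s+1)$ and bound its expectation as a quadratic form in $R$. This form is a sum of squares as long as $m\le(n+1)\min(p,q)$. Beyond that threshold, either the bound $M\ge p^n$ suffices or an exact recursion leads back to the threshold. The recursion is essentially due to \cite{GZ}. For Theorem~\ref{limit} we must also use that the zeros are integers. We show that where the pairs have density $\alpha$, the lattice changes the problem by the factor $\Lambda(\alpha)$. These local factors are then combined as in Szeg\H{o}'s theorem on Christoffel functions.

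\paragraph{Outline}
Section~\ref{dual} recalls the dual problem and the Krawtchouk polynomials. Section~\ref{form} introduces the quadratic form and proves Theorem~\ref{small}. Theorem~\ref{main} is proved in Section~\ref{mainproof} and Theorem~\ref{limit} in Section~\ref{ratio}. Section~\ref{open} lists what remains open. The appendix proves two essentially known lemmas in the form we need.

\section{The dual problem}\label{dual}

For a polynomial $f$ let $\E_nf=\E f(X)$, where $X\sim\Bin(n,p)$. Call a random variable $S$ \emph{admissible} if it takes values in $\{0,\dots,n\}$ and $\E f(S)=\E_nf$ whenever $\deg f\le k$. Call a polynomial $f$ \emph{feasible} if $\deg f\le k$, $f(n)=1$, and $f\ge0$ on $\{0,\dots,n\}$. By symmetrization and duality \cite[Section 2]{PYY},
\begin{equation}\label{lp}
M(n,k,p)=\max_{S\text{ admissible}}\P(S=n)=\min_{f\text{ feasible}}\E_nf .
\end{equation}

\begin{theorem}[Pr\'ekopa {\cite[Theorem 9]{P}}; see {\cite[Section 2]{PYY}}]\label{prekopa}
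The minimum in \eqref{lp} is attained by a polynomial of degree $k$ whose zeros form $m$ disjoint pairs of adjacent integers in $\{0,\dots,n-1\}$.
\end{theorem}

Let $R$ be a polynomial of degree $m$ that vanishes at the larger member of each pair. Then
\begin{equation}\label{QAB}
M(n,k,p)=\frac{Q}{AB},\qquad Q=\E_n[R(X)R(X+1)],\quad A=R(n),\quad B=R(n+1).
\end{equation}
Here $AB>0$, and $R(s)R(s+1)\ge0$ for every integer $s$.

The next lemma explains the definition of $M^*$. It is essentially the ``cap'' lemma of \cite[Section 3]{GZ}, and we prove it in the appendix.

\begin{lemma}\label{reduce}
If $m>(n-1)p$ then $M(n,k,p)=p^2M(n-2,k-2,p)$. Consequently, for all parameters, $M(n,k,p)=p^{2r}M(n-2r,k-2r,p)$.
\end{lemma}

Put $\rho=q/p$ and $w_j=\binom nj\rho^j$, with $w_{-1}=0$. The Krawtchouk polynomial $K_j^n(s)$, of degree $j$, is the coefficient of $t^j$ in $(1+\rho t)^s(1-t)^{n-s}$. The product of two such generating functions, in the variables $t$ and $t'$, has expectation $(1+\rho tt')^n$. Hence
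\begin{equation}\label{orth}
\E_n[K^n_iK^n_j]=\delta_{ij}w_j,\qquad K_j^n(n)=w_j,\qquad W:=\sum_{j\le m}w_j=\frac1{\tilde M(n,k,p)}.
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{cs}
P(n)^2\le W\,\E_nP^2\qquad\text{whenever }\deg P\le m.
\end{equation}

\section{A quadratic form}\label{form}

Expand $R$ in the polynomials for $n+1$ bits: $R=\sum_{j\le m}u_jK_j^{n+1}$, with $u_{m+1}=0$. The generating function gives
\[
K_j^{n+1}(s)=K_j^n(s)-K_{j-1}^n(s),\qquad K_j^{n+1}(s+1)=K_j^n(s)+\rho K_{j-1}^n(s).
\]
Therefore $R(s)=\sum a_jK_j^n(s)$ and $R(s+1)=\sum b_jK_j^n(s)$, where
\[
a_j=u_j-u_{j+1},\qquad b_j=u_j+\rho u_{j+1}.
\]
Sums over $j$ run from $0$ to $m$. By \eqref{orth}, $Q=\sum w_ja_jb_j$, $A=\sum w_ja_j$ and $B=\sum w_jb_j$.

Let $v_j=w_j+\rho w_{j-1}=\binom{n+1}{j}\rho^j$. Since $\rho w_{j-1}=\frac{j}{n+1}v_j$, we have
\[
w_j-w_{j-1}=v_j\Big(1-\frac{j}{(n+1)q}\Big),\qquad w_j-\rho^2w_{j-1}=v_j\Big(1-\frac{j}{(n+1)p}\Big).
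\]
In particular,
\begin{equation}\label{AB}
A=\sum v_j\Big(1-\frac{j}{(n+1)q}\Big)u_j,\qquad B=\sum v_ju_j .
\end{equation}
Direct expansion shows that
\[
2p\,a_jb_j=(p-q)a_j^2+u_j^2-u_{j+1}^2,\qquad 2q\,a_jb_j=(q-p)b_j^2+u_j^2-\rho^2u_{j+1}^2 .
\]
Multiplying by $w_j$ and summing, we get the two identities behind Theorem~\ref{main}:
\begin{align}
2pQ&=(p-q)\sum w_ja_j^2+\sum v_j\Big(1-\frac{j}{(n+1)q}\Big)u_j^2,\label{id1}\\
2qQ&=(q-p)\sum w_jb_j^2+\sum v_j\Big(1-\frac{j}{(n+1)p}\Big)u_j^2.\label{id2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $\|P\|^2=\E_nP^2$ and $\xi^2=m/(pq(n-m+1))$. Since $m\le n/8$, we have $\xi^2\le 4k/(7N)<1$. Put
\[
\bar R(s)=\tfrac12\big(R(s)+R(s+1)\big),\qquad D(s)=R(s+1)-R(s).
\]
Then $D=p^{-1}\sum u_{j+1}K_j^n$ and $\bar R-\frac{q-p}2D=\sum u_jK_j^n$. As $w_{j-1}\le p^2\xi^2w_j$ for $j\le m$,
\[
\|D\|\le\xi\,\big\|\bar R-\tfrac{q-p}2D\big\|\le\xi\big(\|\bar R\|+\tfrac12\|D\|\big).
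\]
That is, $\frac12\|D\|\le\frac{\xi}{2-\xi}\|\bar R\|$. Now $Q=\|\bar R\|^2-\frac14\|D\|^2$, and $AB\le\bar R(n)^2\le W\|\bar R\|^2$ by \eqref{cs}. Hence
\[
\frac{M}{\tilde M}=\frac{QW}{AB}\ge1-\frac{\xi^2}{(2-\xi)^2}\ge1-\frac{k}{2N},
\]
where the last step uses $(2-\xi)^2>\frac32$.
\end{proof}

The same estimate gives $\E_n[R(X+1)^2]\le Q/(1-\xi)$. So merging the pairs of zeros, as in \cite[Theorem 4.1]{PYY}, costs only a factor $1+O(\sqrt{k/N})$.

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Let $J\sim\Bin(n+1,q)$, so that $\P(J=j)$ is proportional to $v_j$. Write $\langle\cdot\rangle$ for expectation conditioned on $J\le m$, and put
\[
Y=m-J,\qquad \Delta=(n+1)q-m .
\]
We need one estimate on the binomial tail, which is proved after the theorem.

\begin{claim}\label{tail}
If $\P(\Bin(n,q)\le m)<\frac13$ then $\Delta>0$ and $\langle Y\rangle\le3\Delta$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main}]
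By Lemma~\ref{reduce} and \eqref{upper}, it suffices to show that $M\ge\tilde M/3$ when $m\le(n-1)p$. If $\P(\Bin(n,q)\le m)\ge\frac13$, this follows from $M\ge p^n$. So we may assume that Claim~\ref{tail} applies.

Let $V=\sum v_j$, and note that $pV=p\sum w_j+q\sum w_{j-1}\le W$. Write $u=u_J$, $\bar u=\langle u\rangle$ and $c=V^2/((n+1)q)$. By \eqref{AB},
\begin{equation}\label{ABmean}
AB=c\,\big(\Delta\bar u^2+\bar u\langle Yu\rangle\big).
\end{equation}
We claim that
\begin{equation}\label{Qmean}
2QW\ge c\,\big(\Delta\bar u^2+\langle Yu^2\rangle\big).
\end{equation}

If $p\ge q$, then \eqref{id1} gives $2QW\ge2pQV\ge c\langle(\Delta+Y)u^2\rangle$. This implies \eqref{Qmean}, because $\Delta>0$ and $\langle u^2\rangle\ge\bar u^2$.

If $p<q$, let $\Delta'=(n+1)p-m>0$. We use \eqref{id2} together with $W\sum w_jb_j^2\ge B^2=V^2\bar u^2$ and $W\ge pV$, and get
\[
2qQW\ge(q-p)V^2\bar u^2+\frac{V^2}{n+1}\big(\Delta'\bar u^2+\langle Yu^2\rangle\big).
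\]
This is \eqref{Qmean}, since $(q-p)(n+1)+\Delta'=\Delta$.

Finally, $2\bar uu\le\frac13\bar u^2+3u^2$ and $Y\ge0$ on $\{J\le m\}$. So Claim~\ref{tail} gives $2\bar u\langle Yu\rangle\le\Delta\bar u^2+3\langle Yu^2\rangle$. Comparing \eqref{ABmean} with \eqref{Qmean}, we get $2AB\le6QW$. By \eqref{QAB}, $M\ge1/(3W)=\tilde M/3$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{tail}]
Let $\vartheta$ be the $(m+1)$-st smallest of $n$ independent uniform points in $[0,1]$, and let $F(x)=\P(\vartheta>x)=\P(\Bin(n,x)\le m)$. The density of $\vartheta$ is log-concave, hence so is $F$. Since $F(\vartheta)$ is uniform, Jensen's inequality gives Gr\"unbaum's bound $\log F(\E\vartheta)\ge\E\log F(\vartheta)=-1$. As $F(q)<1/e$, we get $q>\E\vartheta=\frac{m+1}{n+1}$. In particular $\Delta>0$.

For $1\le i\le m$, using first $2m<n$ and then $(n+2)q\ge m+1$,
\[
\frac{v_{m+1+i}/v_{m-i}}{v_{m+i}/v_{m-i+1}}=\rho^2\,\frac{(n+1-m)^2-i^2}{(m+1)^2-i^2}\ge\Big(\rho\,\frac{n+1-m}{m+1}\Big)^2\ge1 .
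\]
So the law of $J-m-1$ given $J>m$ dominates the law of $m-J$ given $J\le m$ in likelihood ratio order. Hence $\E[J-m\mid J>m]\ge\langle Y\rangle$. Also $\P(J\le m)\le F(q)<\frac13$. Therefore
\[
\Delta=\E(J-m)\ge\big(\P(J>m)-\P(J\le m)\big)\langle Y\rangle\ge\tfrac13\langle Y\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In both parts $r=0$. For $p=\frac12$, flipping a fixed set of bits preserves $k$-wise independence, so $M$ is the largest possible probability of any string. This gives the first part. In the second part $w_{j-1}\le\frac12w_j$ for $j\le m$, so $w_m\le W\le2w_m$.
\end{proof}

\section{The limiting ratio}\label{ratio}

In this section we prove Theorem~\ref{limit}. The case $\tau=0$ follows from Theorem~\ref{small}. If $0<\tau<p$ then $r=0$ for large $n$. If $\tau\ge p$, we use Lemma~\ref{reduce} to replace $(n,m)$ by $(n-2r,m-r)$. Then $n-2r\ge n-k\to\infty$, and $(m-r)/(n-2r)\to p$ by the minimality of $r$. So it suffices to show that $M/\tilde M\to\Psi(\kappa)$ under the assumptions
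\[
m\le(n-1)p,\qquad \tau_n:=m/n\to\tau,\qquad 0<\tau\le p,\qquad\tau<q .
\]

Let $\beta(s)=\P(\Bin(n,p)=s)$. The vectors $\phi_j=\sqrt{\beta/w_j}\,K_j^n$ form an orthonormal basis of $\ell^2(\{0,\dots,n\})$. Let $\mathcal H_j$ be the span of the $\phi_i$ with $i\le j$, and $\Pi_j$ the orthogonal projection onto it. Thus $\mathcal H_j=\{\sqrt\beta P:\deg P\le j\}$.

Let $\Omega$ be the set of pairs $(x,y)$ with $0<y<1$ and
\[
x=p(1-y)+qy+2\sqrt{pqy(1-y)}\cos\varphi\qquad\text{for some }\varphi\in(0,\pi).
\]
On $\Omega$ put $t=\sqrt{\frac{py}{q(1-y)}}\,e^{i\varphi}$ and $\theta=\arg\frac{1+\rho t}{1-t}\in(0,\pi)$. Then
\begin{equation}\label{moduli}
|1+\rho t|^2=\frac{x}{p(1-y)},\qquad|1-t|^2=\frac{1-x}{q(1-y)} .
\end{equation}
Since $(1+\rho t)-(1-t)=t/p$, the law of cosines gives
\begin{equation}\label{symbol}
\sigma(x,\theta)=y,\qquad\text{where }\sigma(x,\xi):=p(1-x)+qx-2\sqrt{pqx(1-x)}\cos\xi .
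\end{equation}
In particular $\partial_y\theta>0$. The following asymptotic formula is classical (see \cite{IS}), and is derived in the appendix.

\begin{lemma}\label{wkb}
There are a smooth real function $\Phi$ and a smooth complex function $E$ on $\Omega$, with $\partial_x\Phi=\theta$, $\partial_y\Phi=-\varphi$ and $|E|^2=\frac2\pi|\partial_x\varphi|$, such that
\[
\phi_j(s)=n^{-1/2}\re\big(Ee^{in\Phi}\big)+O(n^{-3/2})
\]
uniformly for $(x,y)=(s/n,j/n)$ in compact subsets of $\Omega$.
\end{lemma}

Let $I=\{x:(x,\tau)\in\Omega\}$, an open subinterval of $(0,1)$. Unless stated otherwise, $\varphi$, $\theta$ and $E$ are now evaluated at $y=\tau$. A function on $I$ is evaluated at $x=s/n$ inside sums over $s$, and is viewed as a function of $\varphi$ inside integrals. Put
\[
z=e^{i\varphi},\qquad z_0=\sqrt{\frac{p\tau}{q(1-\tau)}}<1,\qquad z_1=\rho z_0\le1,\qquad\alpha=\frac\theta\pi=\frac1\pi\arg\frac{1+z_1z}{1-z_0z}.
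\]
We have $0<\alpha<\frac12$ on $I$, because $\sigma(x,\pi/2)>\tau$ there. Also $\alpha$ is analytic and non-constant, so it is irrational outside a countable set.

For $s/n$ in a compact part of $I$, let $Z(s)$ be the value of $Ee^{in\Phi}/|E|$ at $(s/n,\tau_n)$, and let $U=Z^2$. Locally uniformly on $I$, and for each fixed $d$,
\begin{equation}\label{top}
\frac{Z(s+1)}{Z(s)}=e^{i\theta}+o(1),\qquad\sqrt n\,\phi_{m-d}(s)=|E|\re(Zz^d)+o(1).
\end{equation}
Moreover $w_{m-d}/w_m\to z_0^{2d}$, and these ratios are dominated by a convergent geometric series. Hence $W/w_m\to1/(1-z_0^2)$.

Let $\T$ be the unit circle. For a measure $\lambda$ on $\T$ let $\hat\lambda(\ell)=\int u^\ell\,d\lambda(u)$, and let $\dz{\cdot}$ be the distance to the nearest integer. The theorem follows from three lemmas. The first solves an extremal problem on $\T$. The other two show that the primal and dual solutions locally satisfy its constraints.

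\begin{lemma}\label{circle}
Let $\alpha\in(0,\frac12)$ be irrational and let $\lambda$ be a probability measure on $\T$.
\begin{enumerate}
\item If $\hat\lambda(\ell)=0$ whenever $0<\dz{\ell\alpha}<\alpha$, then $|\hat\lambda(1)|\le\Lambda(\alpha)$.
\item If $\hat\lambda(\ell)=0$ whenever $\dz{\ell\alpha}>\alpha$, then $|\hat\lambda(1)|\le1/(2\Lambda(\alpha))$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{primal}
For each $n$ let $S$ be admissible, and put $\nu(s)=\P(S=s)/\beta(s)$. Let $h\in C_c(I)$. Then $\frac1n\sum_sh\nu\to\int h\,dx$. If $0<\dz{\ell\alpha}<\alpha$ on $\supp h$, then $\frac1n\sum_sh\nu U^\ell\to0$.
\end{lemma}

\begin{lemma}\label{duallemma}
For each $n$ let $\psi\in\mathcal H_m$ be real, with $\|\psi\|=O(1)$ and $\langle\psi,\phi_{m-d}\rangle\to c_d$ for every $d\ge0$. Let $C(z)=\sum c_dz^d$, a function in the Hardy space $H^2$, and let $h\in C_c(I)$.
\begin{enumerate}
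\item If $\dz{\ell\alpha}>\alpha$ on $\supp h$, then $\sum_shU^\ell\psi(s)\psi(s-1)\to0$.
\item $\sum_shU^{-1}\psi(s)\psi(s-1)\to\frac1{2\pi}\int_0^\pi he^{-i\theta}C(z)^2\,d\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{limit}]
Extend $\Lambda=\Lambda(\alpha)$ to an even function of $\varphi$. Let $G$ be the outer function in the unit disc with $|G|^2=\Lambda$ on $\T$ and $G(0)>0$. It has real coefficients, and $G$ and $1/G$ are bounded. The substitution $z=(\zeta+z_0)/(1+z_0\zeta)$ turns harmonic measure at $z_0$ into the uniform measure on $\T$. It also turns $(1+z_1z)/(1-z_0z)$ into a positive multiple of $1+\kappa\zeta$, since $(z_0+z_1)/(1+z_0z_1)=\kappa$. Hence
\begin{equation}\label{szego}
G(z_0)^2=\Psi(\kappa).
\end{equation}
In both halves of the proof we may pass to subsequences, so we assume that $M/\tilde M$ converges.

\emph{Upper bound.} Let $S$ be optimal in \eqref{lp}. By Lemma~\ref{primal}, along a subsequence the measures $\frac1n\sum_s\nu(s)\delta_{(s/n,U(s))}$ converge vaguely on $I\times\T$ to a measure $dx\,\lambda_x(du)$. For almost every $x$, $\lambda_x$ is a probability measure satisfying the first hypothesis of Lemma~\ref{circle}. So $|\hat\lambda_x(1)|\le\Lambda$ almost everywhere.

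Fix a real polynomial $C(z)=\sum c_dz^d$, and let $\psi=\sum c_d\phi_{m-d}=\sqrt\beta P$. Then $P(n)=\sqrt{w_m}\,(C(z_0)+o(1))$. For $h\in C_c(I)$ with $0\le h\le1$,
\[
\frac1\pi\int_0^\pi|C|^2d\varphi=\|\psi\|^2=\E P(S)^2\ge MP(n)^2+\sum_sh\nu\psi^2 .
\]
By \eqref{top}, $n\psi^2=\frac12|E|^2\big(|C|^2+\re(UC^2)\big)+o(1)$ on $\supp h$. So the last sum tends to
\[
\frac1\pi\int_0^\pi h\,\big(|C|^2+\re(\hat\lambda_x(1)C^2)\big)d\varphi\ge\frac1\pi\int_0^\pi h\,(1-\Lambda)|C|^2d\varphi .
\]
Letting $h\uparrow1$ gives
\[
(1-z_0^2)\,C(z_0)^2\lim\frac M{\tilde M}\le\frac1\pi\int_0^\pi\Lambda|C|^2d\varphi .
\]
Now let $C$ tend in $H^2$ to $1/((1-z_0z)G(z))$. The right side tends to $1/(1-z_0^2)$, and \eqref{szego} yields $\lim M/\tilde M\le\Psi(\kappa)$.

\emph{Lower bound.} Scale $R$ in \eqref{QAB} so that $Q=1$, and let $\psi(s)=\sqrt{\beta(s)}R(s+1)$. Then $\|\psi\|^2=\sum w_jb_j^2$ is bounded. For $p<q$ this is immediate from \eqref{id2}. For $p\ge q$, \eqref{id1} and $\tau<q$ show that $\sum v_ju_j^2$ is bounded, and $\sum w_jb_j^2\le(1+\rho)\sum v_ju_j^2$. Pass to a subsequence along which Lemma~\ref{duallemma} applies, and put
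\[
\Gamma(z)=\frac{1-z_0z}{1+z_1z}\,C(z)^2 .
\]
We have $B=\sum b_jw_j$ and $A=\sum b_jK_j^n(n-1)=\sum b_jw_j(1-\frac j{nq})$. Since $1-\frac\tau q=\frac{1-z_0^2}{1+z_0z_1}$, dominated convergence gives
\begin{equation}\label{ratioGamma}
\frac{\tilde M}M=\frac{AB}W\longrightarrow(1-z_0^2)\Big(1-\frac\tau q\Big)C(z_0)^2=(1-z_0^2)\,\Gamma(z_0).
\end{equation}

The numbers $F(s)=\beta(s)R(s)R(s+1)$ are nonnegative and sum to $1$. Along a further subsequence, $\sum_sF(s)\delta_{(s/n,U(s))}$ converges vaguely on $I\times\T$ to $\mu(dx)\lambda_x(du)$, where $\mu(I)\le1$ and each $\lambda_x$ is a probability measure. By \eqref{moduli}, locally uniformly on $I$,
\[
F(s)=\sqrt{\frac{\beta(s)}{\beta(s-1)}}\,\psi(s)\psi(s-1)=\Big(\Big|\frac{1-z_0z}{1+z_1z}\Big|+o(1)\Big)\psi(s)\psi(s-1).
\]
So Lemma~\ref{duallemma} shows that $\lambda_x$ satisfies the second hypothesis of Lemma~\ref{circle} for $\mu$-almost every $x$, and that $\hat\lambda_x(-1)\mu(dx)=\Gamma(z)\,d\varphi/2\pi$. Integrating over the set where $\alpha$ is irrational, we obtain
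\[
\frac1\pi\int_0^\pi\Lambda|\Gamma|\,d\varphi\le\mu(I)\le1 .
\]
The function $G^2\Gamma$ is an $H^1$ function divided by the outer function $1+z_1z$. By the last display and symmetry, its boundary values have $L^1$ norm at most $1$. Smirnov's theorem \cite[Theorem 2.11]{D} then places it in $H^1$. The standard pointwise bound in $H^1$ gives $(1-z_0^2)|G(z_0)^2\Gamma(z_0)|\le1$. With \eqref{szego} and \eqref{ratioGamma}, this says that $\lim\tilde M/M\le1/\Psi(\kappa)$.
\end{proof}

\subsection{The problem on the circle}

For rational $\alpha$ the construction below is a relative of the discrete Fej\'er problems studied by Ivanov, Gorbachev and Rudomazina \cite{IGR,I}, and the choice of nodes follows that work.

\begin{proof}[Proof of Lemma~\ref{circle}]
We construct probability measures $\lambda_1$ and $\lambda_2$ that satisfy the first and second hypothesis respectively, with $|\hat\lambda_1(1)|=\Lambda(\alpha)$ and $|\hat\lambda_2(1)|=1/(2\Lambda(\alpha))$. This suffices. Indeed, let $\lambda$ and $\lambda'$ satisfy one hypothesis each. Since $\alpha$ is irrational, the Fourier coefficients of $\lambda*\lambda'$ vanish for $|\ell|\ge2$. Positivity of $\lambda*\lambda'$ then forces $|\hat\lambda(1)\hat\lambda'(1)|\le\frac12$.

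We build the measures for reduced fractions $a/b<\frac12$, and take weak limits as $a/b\to\alpha$. The vanishing conditions pass to the limit, since they are defined by strict inequalities. Let $\zeta$ be the primitive $b$-th root of unity with $\zeta^a=e^{2\pi i/b}$, and put
\[
\Lambda_{a,b}=\prod_{j=1}^{a-1}\frac{|1-\zeta^{a+j}|}{|1-\zeta^j|}.
\]

\emph{The first measure.} Let $P_1(y)=\prod_{0<|j|<a}(1-\zeta^jy)$ and $P_0(y)=(1-y)P_1(y)=\sum_{j=0}^{2a-1}e_jy^j$. Comparing coefficients in $(1-\zeta^{1-a}y)P_0(\zeta y)=(1-\zeta^ay)P_0(y)$ gives, for $1\le j\le2a-1$,
\[
\frac{e_j}{e_{j-1}}=\frac{\zeta^{j-a}-\zeta^a}{\zeta^j-1}=\frac{\sin(\pi(l-2)/b)}{\sin(\pi l/b)},\qquad\text{where }\zeta^j=e^{2\pi il/b},\ 0<l<b .
\]
Here $l\ne2$, and $l=1$ only for $j=a$. So $e_j>0$ for $j<a$, and $e_j<0$ for $j\ge a$. As $\sum e_j=0$, the partial sums of the $e_j$ are nonnegative, and these are the coefficients of $P_1$. Give the point $\zeta^{aj}$ mass proportional to the coefficient of $y^j$ in $P_1$. Then $\hat\lambda_1(\ell)=P_1(\zeta^{a\ell})/P_1(1)$. This vanishes when $0<\dz{\ell a/b}<a/b$, and has modulus $\Lambda_{a,b}$ when $\ell=1$.

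\emph{The second measure.} Let $P_2(y)=\prod_{j=0}^{2a-1}(1-\zeta^jy)=\sum g_jy^j$. If $\zeta^jy=e^{2\pi il/b}$ with $l\in\Z$, then
\[
y^{-1}(1-\zeta^jy)(1-\zeta^{j+a}y)=-4\zeta^je^{\pi i/b}\sin\frac{\pi l}b\,\sin\frac{\pi(l+1)}b ,
\]
and the product of the two sines is nonnegative. So on the $b$-th roots of unity, $y^{-a}P_2(y)$ is a constant multiple of a nonnegative function, which is not identically zero. For each such root $y$, give the point $y^a$ mass proportional to this function. Then $\hat\lambda_2(\ell)=g_j/g_a$, where $j\equiv a(1-\ell)\pmod b$ and $0\le j<b$. This vanishes when $\dz{\ell a/b}>a/b$. By Gauss's binomial theorem,
\[
\frac1{|\hat\lambda_2(1)|}=|g_a|=\prod_{j=1}^a\frac{|1-\zeta^{a+j}|}{|1-\zeta^j|}=2\cos(\pi/b)\,\Lambda_{a,b}.
\]

\emph{The limit.} It remains to show that $\Lambda_{a,b}\to\Lambda(\alpha)$. Let $l_j=\lfloor jb/a\rfloor$. The numbers $\zeta,\dots,\zeta^{a-1}$ are, in some order, $e^{2\pi i(l_j+1)/b}$ for $1\le j<a$. So
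\[
\Lambda_{a,b}=\prod_{j=1}^{a-1}\frac{\sin(\pi(l_j+2)/b)}{\sin(\pi(l_j+1)/b)} .
\]
Since $l_{a-j}=b-1-l_j$, the factors with indices $j<a/2$ and $a-j$ multiply to
\[
1-\frac{\sin(\pi/b)\sin(2\pi/b)}{\sin(\pi l_j/b)\sin(\pi(l_j+1)/b)} .
\]
This is $1-O(j^{-2})$ uniformly, and for fixed $j$ it tends to the $j$-th factor of $\Lambda(\alpha)$. The middle factor, present when $a$ is even, tends to $1$. Dominated convergence completes the proof.
\end{proof}

\subsection{Local frequencies}

The other two lemmas express the fact that, near $s=xn$, vectors in $\mathcal H_m$ contain only frequencies in $[-\theta(x),\theta(x)]$. We make this precise with a standard symbol calculus.

Extend all vectors by zero to $\ell^2(\Z)$. Let $x_s$ be the point of $[0,1]$ nearest to $s/n$, let $X$ now denote multiplication by $x_s$, and let $T\psi(s)=\psi(s+1)$. The Krawtchouk difference equation \cite[\S9.11]{KLS} reads
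\[
p(n-s)\big(K^n_j(s)-K^n_j(s+1)\big)+qs\big(K^n_j(s)-K^n_j(s-1)\big)=jK^n_j(s).
\]
It says that $L\phi_j=\frac jn\phi_j$, where $L$ is the symmetric tridiagonal operator with diagonal entries $p(1-x_s)+qx_s$ and with $(s,s+1)$ entries $-\sqrt{pq\,x_{s+1}(1-x_s)}$.

Consider the $C^*$-algebra of bounded sequences of operators, indexed by $n$, modulo the sequences whose norm tends to $0$. In it, the self-adjoint element $X$ commutes with the unitary element $T$. So there is a $*$-homomorphism $\Op$ into this algebra, defined on continuous functions of $(x,\xi)\in[0,1]\times\mathbb R/2\pi\Z$, with $\Op(x)=X$ and $\Op(e^{i\xi})=T$. We have $L=\Op(\sigma)$, and hence $\chi(L)=\Op(\chi\circ\sigma)$ for continuous $\chi$.

We only use $Z$ and $\theta$ on one compact subinterval of $I$ at a time. Outside it, continue $\theta$ by constants, and continue $Z$ so that the first relation in \eqref{top} holds on all of $\Z$. Then $U^{-\ell}TU^\ell=e^{2i\ell\theta(X)}T$ in the algebra. Therefore, for every continuous $f$,
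\begin{equation}\label{conj}
U^{-\ell}\Op\big(f(x,\xi)\big)\,U^\ell=\Op\big(f(x,\xi+2\ell\theta(x))\big).
\end{equation}

\begin{claim}\label{disjoint}
Let $h\in C_c(I)$ be complex valued, and fix $\ell,e\in\Z$. Suppose that either
\begin{enumerate}
\item $j=m$, and $\dz{\ell\alpha}>\alpha$ on $\supp h$; or
\item $j=m-\eta n$ for a fixed $\eta\in(0,\tau)$, and $\ell=-1$.
\end{enumerate}
Then $\|\Pi_j\,hU^\ell T^e\,\Pi_m\|\to0$.
\end{claim}

\begin{proof}
Let $y=\lim j/n$. By \eqref{symbol}, for $x\in I$ the inequality $\sigma(x,\xi)\le\tau$ means that $|\xi|\le\theta(x)$ modulo $2\pi$, and likewise for strict inequalities. Recall that $\theta<\pi/2$. So in both cases no pair $(x,\xi)$ with $x\in\supp h$ satisfies both $\sigma(x,\xi)\le\tau$ and $\sigma(x,\xi+2\ell\theta(x))\le y$. By compactness there are continuous functions $\chi_1$ and $\chi_2$, equal to $1$ near $[0,y]$ and $[0,\tau]$ respectively, such that
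\[
\chi_1\big(\sigma(x,\xi+2\ell\theta(x))\big)\,h(x)\,\chi_2\big(\sigma(x,\xi)\big)\equiv0 .
\]
By \eqref{conj}, $\|\chi_1(L)hU^\ell T^e\chi_2(L)\|\to0$. For large $n$ we have $\Pi_j=\Pi_j\chi_1(L)$ and $\Pi_m=\chi_2(L)\Pi_m$, and the claim follows.
\end{proof}

\subsection{Admissible distributions}

\begin{proof}[Proof of Lemma~\ref{primal}]
Admissibility means that
\begin{equation}\label{quad}
\sum_s\nu\psi\psi'=\sum_s\psi\psi'\qquad\text{for all }\psi,\psi'\in\mathcal H_m .
\end{equation}
Fix $s$ and take $\psi=\psi'=\sum_{j\le m}\phi_j(s)\phi_j$. This gives $\nu(s)\sum_{j\le m}\phi_j(s)^2\le1$. Let $s/n$ range over a compact subset of $I$. By Lemma~\ref{wkb}, there is $c>0$ such that $\phi_j(s)^2+\phi_{j-1}(s)^2\ge c/n$ for $m-cn\le j\le m$, because $\varphi$ stays away from $0$ and $\pi$. So $\nu$ is locally bounded on $I$, uniformly in $n$.

We treat both assertions together, taking $\ell=0$ for the first. By linearity we may assume that $h\ge0$, and that $|\ell\alpha-e|<\alpha$ on $\supp h$ for a single integer $e$. Put
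\[
\omega(s)=n^{-1/2}\sqrt h\,(-1)^{es}Z(s)^\ell,\qquad\gamma=\ell\theta-\pi e ,
\]
so that $\omega^2=hU^\ell/n$. By \eqref{top}, $\|T\omega-e^{i\gamma(X)}\omega\|\to0$. By the Stone--Weierstrass theorem, $\|\Op(f)\omega-f(X,\gamma(X))\omega\|\to0$ for every continuous $f$.

On $\supp h$ we have $|\gamma|<\theta$, so $\sigma(x,\gamma(x))\le\tau-3\eta$ there for some $\eta>0$. Choose a continuous $\chi$ that equals $1$ on $[0,\tau-3\eta]$ and vanishes beyond $\tau-2\eta$. Then $\psi=\chi(L)\omega$ lies in $\mathcal H_{m-\eta n}$ for large $n$, and $\|\psi-\omega\|\to0$.

Next we show that $\sum_s\nu|\psi-\omega|^2\to0$. On a compact neighborhood $I_1\subset I$ of $\supp h$ this holds because $\nu$ is bounded. Outside $I_1$ we have $\omega=0$. Given $\varepsilon>0$, take a polynomial $P$ with $|P|\ge1$ on $[0,1]\setminus I_1$ and $|P|\le\varepsilon$ on $\supp h$. For large $n$ we have $P(X)\psi\in\mathcal H_m$, so \eqref{quad} gives
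\[
\sum_{s/n\notin I_1}\nu|\psi|^2\le\sum_s\nu|P(X)\psi|^2=\|P(X)\psi\|^2\le\big(\varepsilon\|\omega\|+o(1)\big)^2 .
\]
Since $\varepsilon$ is arbitrary, this part also tends to $0$.

Using \eqref{quad} once more,
\[
\frac1n\sum_sh\nu U^\ell=\sum_s\nu\psi^2+o(1)=\sum_s\psi^2+o(1)=\frac1n\sum_shU^\ell+o(1).
\]
For $\ell=0$ the last expression tends to $\int h\,dx$. Otherwise $e^{2i\ell\theta}\ne1$ on $\supp h$, and it tends to $0$ by \eqref{top} and summation by parts.
\end{proof}

\subsection{Products of two polynomials}

\begin{proof}[Proof of Lemma~\ref{duallemma}]
The first part is the first case of Claim~\ref{disjoint}, with $e=-1$.

For the second part we may assume that $h$ is smooth, since both sides are $O(\|h\|_\infty)$. Let
\[
H_{dd'}=\sum_shU^{-1}\phi_{m-d}(s)\,\phi_{m-d'}(s-1).
\]
We show that for a small fixed $\eta_0>0$, uniformly over $0\le d,d'\le\eta_0n$,
\begin{equation}\label{hankel}
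H_{dd'}=O\big((1+d+d')^{-2}+n^{-1}\big).
\end{equation}

Insert the formula of Lemma~\ref{wkb}, with $y=\tau_n-d/n$ and $y'=\tau_n-d'/n$. Up to an error $O(1/n)$, replacing $s$ by $s-1$ multiplies $E$ by $e^{-i\theta(x,y')}$. So $H_{dd'}$ is $O(1/n)$ plus four sums of the form $\frac1n\sum_sg(s/n)e^{in\Xi(s/n)}$. Here $g$ is supported in $\supp h$ and has uniformly bounded derivatives, and
\[
\Xi(x)=\pm\Phi(x,y)\pm\Phi(x,y')-2\Phi(x,\tau_n).
\]
By Poisson summation, each sum equals $\sum_{l\in\Z}\int g\,e^{in(\Xi-2\pi lx)}dx$.

For small $\eta_0$, the four derivatives $\Xi'$ are uniformly close to $0$, $-2\theta$, $-2\theta$ and $-4\theta$, and $0<4\theta<2\pi$. So $|\Xi'-2\pi l|\ge c(1+|l|)$ for some $c>0$, except when both signs are $+$ and $l=0$. After two integrations by parts, the non-exceptional terms contribute $O(n^{-2})$ in total. In the exceptional term, $n\Xi=-(d+d')\,\Xi_0$, where $\Xi_0$ is an average in $y$ of $\partial_y\Phi$. Thus $\Xi_0$ has bounded derivatives, and $\Xi_0'\ge c$ because $\partial_y\theta>0$. Two integrations by parts give \eqref{hankel}. For fixed $d$ and $d'$, the exceptional term also gives
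\begin{equation}\label{entry}
H_{dd'}\to\frac14\int h\,|E|^2e^{-i\theta}z^{d+d'}dx=\frac1{2\pi}\int_0^\pi he^{-i\theta}z^{d+d'}d\varphi .
\end{equation}

Fix an integer $D\ge1$ and $0<\eta\le\eta_0$. By \eqref{hankel}, the part of the matrix $H$ with $D<\max(d,d')\le\eta n$ has Hilbert--Schmidt norm $O(D^{-1}+\eta)+o(1)$. The part with $\max(d,d')>\eta n$ has operator norm $o(1)$. This follows from the second case of Claim~\ref{disjoint}, applied to $hU^{-1}T^{-1}$ and to its transpose, which is $he^{-2i\theta}U^{-1}T+o(1)$. Therefore
\[
\sum_shU^{-1}\psi(s)\psi(s-1)=\sum_{d,d'\le D}c_dc_{d'}H_{dd'}+O(D^{-1}+\eta)+o(1).
\]
Let $n\to\infty$ and use \eqref{entry}. Then let $\eta\to0$ and $D\to\infty$. The lemma follows, since the partial sums of $C$ converge to $C$ in $L^2(\T)$.
\end{proof}

\section{Open Problems}\label{open}

\begin{enumerate}
\item What is the infimum of $M/M^*$ over all parameters? Theorems~\ref{main} and~\ref{limit} place it between $\frac13$ and $\Psi(1)$. We do not expect $\frac13$ to be optimal.
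\item Theorem~\ref{limit} keeps $p$ fixed and excludes $\tau=q$. Does it remain true when $p$ tends to $0$ or $1$ and $k$ is proportional to $N$? What is the limit when $m=nq+O(\sqrt n)$?
\item Our lower bounds come from duality. Can a probability comparable to $M^*$ be attained by a distribution with small support?
\end{enumerate}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{reduce}]
If $f_1$ is feasible for $(n-2,k-2)$, then $f(s)=\frac{s(s-1)}{n(n-1)}f_1(s-2)$ is feasible for $(n,k)$, and $\E_nf=p^2\E_{n-2}f_1$. Every feasible $f$ that vanishes at $0$ and $1$ arises in this way. So it suffices to show that the polynomial $f$ of Theorem~\ref{prekopa} vanishes at $0$, since its zeros come in adjacent pairs. Let $S$ be optimal in \eqref{lp}. Then $\E f(S)=\P(S=n)$, so $f(S)=0$ almost surely on $\{S<n\}$. It remains to show that $\P(S=0)>0$.

Let $K=K_m^{n-1}$. The generating function gives $K(0)\neq0$ and $K(1)/K(0)=1-\frac m{(n-1)p}<0$. So $K(s)=(s-s_0)P(s)$ with $0<s_0<1$ and $\deg P=m-1$. Since $S$ is admissible,
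\begin{align*}
\E\big[(n-S)(S-s_0)P(S)^2\big]&=nq\,\E_{n-1}[KP]=0,\\
\E\big[(n-S)P(S)^2\big]&=nq\,\E_{n-1}P^2>0 .
\end{align*}
These two relations cannot both hold if $S\ge1$ almost surely. This proves the first assertion, and the second follows by applying it $r$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{wkb}]
Let $g(u)=x\log(1+\rho u)+(1-x)\log(1-u)-y\log u$. By Cauchy's formula, $K_j^n(s)$ is the mean of $e^{ng(u)}$ over the circle $|u|=|t|$. A computation gives
\[
ug'(u)=-\frac{\rho(1-y)(u-t)(u-\bar t)}{(1+\rho u)(1-u)},
\]
so $t$ and $\bar t$ are saddle points. On the circle, $\re g$ is a strictly concave function of $\cos\arg u$. Hence it is maximal exactly at $t$ and $\bar t$, and these maxima are non-degenerate. Laplace's method gives, locally uniformly on $\Omega$,
\[
K_j^n(s)=2\re\Big(\frac{e^{ng(t)}}{\sqrt{2\pi n\,t^2g''(t)}}\big(1+O(1/n)\big)\Big).
\]
By \eqref{moduli} and Stirling's formula,
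\begin{gather*}
|e^{ng(t)}|^2\,\frac{\beta(s)}{w_j}=\sqrt{\frac{y(1-y)}{x(1-x)}}\,\big(1+O(1/n)\big),\\
|t^2g''(t)|=\frac{2\sqrt{pq}\,y(1-y)\sin\varphi}{\sqrt{x(1-x)}} .
\end{gather*}
This is the stated formula, with $\Phi=\im g(t)$ and
\[
|E|^2=\frac1{\pi\sqrt{pqy(1-y)}\,\sin\varphi}=\frac2\pi|\partial_x\varphi| .
\]
Finally, $g'(t)=0$ implies $\partial_x\Phi=\arg\frac{1+\rho t}{1-t}=\theta$ and $\partial_y\Phi=-\arg t=-\varphi$.
\end{proof}

\end{document}
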